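\documentclass{amsart}
\usepackage{amsmath,amssymb,stmaryrd,geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\DD}{\mathfrak D}
\newcommand{\N}{\mathcal N}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\F}{\mathcal F}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Rc}{\mathcal R}
\newcommand{\bE}{\mathbb E}
\newcommand{\bI}{\mathbb I}
\newcommand{\dt}{{\Delta t}}
\newcommand{\n}{\mathbf n}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\sca}[2]{\llbracket #1,#2\rrbracket}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Error estimates for free-energy diminishing schemes]{Optimal uniform-in-time error estimates for free-energy diminishing finite volume schemes for drift-diffusion-Poisson systems with finite energy data}
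\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate the error of free-energy diminishing schemes for the two-dimensional drift-diffusion-Poisson (Poisson--Nernst--Planck) system, with any number of species and anisotropic diffusion. The analysis covers a Discrete Duality Finite Volume scheme, hybrid finite volumes, lumped finite elements and the Scharfetter--Gummel scheme. The initial densities need only have finite free energy, so they may be unbounded and may vanish on open sets. No regularity or positivity is assumed for the solution. We prove that the error in $L^1(T,T+1;L^q(\Omega))$, $q<2$, is $O(h+\sqrt{\Delta t})$, uniformly in $T\ge0$. The meshes need not be quasi-uniform, and no relation between $h$ and $\Delta t$ is required. Neither exponent can be improved.
\end{abstract}

\maketitle

\noindent{\small{\bf Keywords.} Drift-diffusion-Poisson system, finite volumes, general meshes, discrete entropy method, nonsmooth data error estimates

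\smallskip
\noindent{\bf AMS subjects classification.} 65M08, 65M15, 35K55}

\section{Introduction}

\subsection{Motivation}

Charge carriers in a semiconductor and ions in an electrolyte diffuse, and they drift in the electric field that they create. The resulting system dissipates a free energy, which governs both its existence theory and its relaxation to equilibrium \cite{GG86,BHN94,BD00}. The Scharfetter--Gummel scheme \cite{SG69} inherits this structure \cite{BC17}, but it requires orthogonal meshes and isotropic diffusion.

These restrictions disappear if the flux is discretized as a mobility times the gradient of the electrochemical potential. Canc\`es and Guichard \cite{CG17} did this for a vertex approximate gradient scheme. Canc\`es, Chainais-Hillairet and Krell \cite{CCK18} did it for a Discrete Duality Finite Volume (DDFV) scheme, and their paper is our starting point. Finite element \cite{CNV21} and hybrid \cite{CHLM22,Moa23} versions followed. Such schemes dissipate the free energy on general meshes, and exponential relaxation is known for several of them \cite{CCHK20,CHLM22}.

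Their accuracy is much less understood. Under natural hypotheses on the data, convergence is proved by compactness and comes without a rate. This is the case in \cite{CCK18} for one linear equation, and in the recent work \cite{JSX26} for a coupled system. Rates for energy-dissipating discretizations of the coupled system were obtained in \cite{LWWYZ21,LWWYZ23}. They hold on Cartesian grids and bounded time intervals, for very smooth solutions that stay away from zero. The last hypothesis excludes depleted regions, and even the test case of \cite{CCK18}. To our knowledge, no rate was known for the coupled system with data of finite energy, even for the Scharfetter--Gummel scheme.

We prove the optimal rate for such data, for a whole class of schemes and uniformly in time. The proof has two parts. First, the defect in the discrete chain rule $u\nabla\log u=\nabla u$ is bounded by $h$ times the density of dissipation. The numerical solution therefore solves the continuous system up to a flux of size $h$ in $L^1$ and milder terms, however small the densities are. Second, although $L^1$ fluxes are scale-critical perturbations in two dimensions, a finite entropy is enough to make the system Lipschitz stable under them.

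Duality is the classical tool for error estimates with nonsmooth data \cite{Tho06}, and the use of scale-invariant norms goes back to the work of Kato \cite{Kat84} on the Navier--Stokes equations. The closest results in spirit are the error estimates of \cite{LMU22,LRZZ25} for Galerkin approximations of these equations with critical $L^2$ data, where no logarithm or degenerate mobility occurs.

\subsection{Presentation of the continuous problem}

Let $\Omega\subset\R^2$ be a bounded connected Lipschitz polygon. The densities $u=(u_i)_{1\le i\le N}$, with valences $z_i\in\R$, and the electric potential $\phi$ solve
\begin{subequations}\label{pb}
\begin{align}
&\partial_tu_i+\dv J_i=0,\qquad J_i=-\Lambda_i(\nabla u_i+u_i\nabla\Phi_i),\qquad \Phi_i=V_i+z_i\phi,\\
&-\dv(\Lambda_0\nabla\phi)=\sum_iz_iu_i+b,\qquad\int_\Omega\phi=0,\label{poisson}\\
&J_i\cdot\n=\Lambda_0\nabla\phi\cdot\n=0\ \text{ on }\partial\Omega,\qquad u_i(0)=u_i^0,
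\end{align}
\end{subequations}
for $t>0$. The equation of \cite{CCK18} is the case $N=1$, $z_1=0$, $b=0$. We write $H(s)=s\log s-s+1$, and $A_i=-\dv(\Lambda_i\nabla\,\cdot\,)$ with the homogeneous Neumann condition. Our assumptions are the following.
\begin{enumerate}
\item[(A1)] $u_i^0\ge0$, $\int_\Omega u_i^0>0$ and $H(u_i^0)\in L^1(\Omega)$.
\item[(A2)] The potentials $V_i$ are Lipschitz, and we normalize them to be nonnegative. The doping $b$ is bounded and $\int_\Omega(\sum_iz_iu_i^0+b)=0$.
\item[(A3)] The tensors $\Lambda_0,\dots,\Lambda_N$ are Lipschitz, symmetric and uniformly elliptic.
\item[(A4)] For $0\le i\le N$ and all $s$ near $2$, the domain of $A_i$ in $L^s(\Omega)$ is $\{\psi\in W^{2,s}(\Omega):\Lambda_i\nabla\psi\cdot\n=0\}$.
\end{enumerate}
Assumption (A4) is the usual elliptic regularity. It holds, for instance, on every convex polygon when the tensors are constant, by \cite[Chapter 4]{Gri85} and a linear change of variables.

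If $v=(v_i)$ has the same masses as $u^0$, we denote by $\phi[v]$ and $\Phi_i[v]$ the potentials that it generates. If $w$ has zero masses, we define the linear map $\phi_0$ by $\phi[v+w]=\phi[v]+\phi_0[w]$. The following notion of solution extends that of \cite{CCK18}.

\begin{Def}\label{Def:weak}
A weak solution of \eqref{pb} is a family of nonnegative functions $u_i$ with constant masses $\int_\Omega u_i^0$, such that $H(u_i)\in L^\infty(0,T;L^1(\Omega))$ and $\sqrt{u_i}\in L^2(0,T;H^1(\Omega))$ for all $T$, and
\[
\int_0^\infty\!\!\int_\Omega\Big(u_i\partial_t\psi-(\nabla u_i+u_i\nabla\Phi_i[u])\cdot\Lambda_i\nabla\psi\Big)+\int_\Omega u_i^0\psi(0)=0\qquad\forall\psi\in C_c^\infty(\overline\Omega\times[0,\infty)).
\]
\end{Def}

\subsection{Outline of the paper}

Section~\ref{sec:scheme} describes the schemes and states the results. Section~\ref{sec:energy} contains the a priori estimates and the existence of discrete solutions. In Section~\ref{sec:cons} we bound the consistency error by the dissipation. Section~\ref{sec:stab} treats the stability of \eqref{pb}. The error estimate and its optimality are proved in Section~\ref{sec:error}. Three functional inequalities are gathered in the appendix.

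\section{Presentation of the schemes and main results}\label{sec:scheme}

\subsection{Meshes and notations}

The regularity of a discretization $\T$ is measured by one number $\theta^\star\ge1$, which appears in five conditions (D1)--(D5).
\begin{enumerate}
\item[(D1)] The mesh $\DD$ is a partition of $\Omega$ into polygons $D$, called elements. There is a conforming triangulation of $\Omega$, with angles at least $1/\theta^\star$, such that each element is a union of at most $\theta^\star$ triangles connected through their edges.
\end{enumerate}
We write $d_D$ for the diameter of $D$ and $h=\max_Dd_D$. The patch of $D$ is the union of the elements whose closure meets $\overline D$. It consists of boundedly many triangles, of comparable sizes and connected through their edges. The scaled Poincar\'e, trace, Morrey and Bramble--Hilbert inequalities therefore hold on elements and patches with uniform constants.

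\subsection{Discrete unknowns and discrete operators}

The unknowns are indexed by a finite set $\N$ of nodes $j$, with positions $x_j$. The vector of nodal values of a continuous function $\psi$ is denoted by $\psi_\T$.
\begin{enumerate}
\item[(D2)] Each element has a nonempty set $\N_D$ of at most $\theta^\star$ nodes located in $\overline D$, and $\N=\bigcup_D\N_D$. A linear map associates with $v\in\R^\N$ a single-valued function $\gamma v$ on $\bigcup_D\partial D$, with $\min_{\N_D}v\le\gamma v\le\max_{\N_D}v$ a.e.\ on $\partial D$.
\item[(D3)] There are functions $\chi_j\ge0$ with $\sum_j\chi_j=1$, such that $\chi_j=0$ on $D$ unless $j\in\N_D$. The mass $m_j=\int_\Omega\chi_j$ is either zero, or at least $|D|/\theta^\star$ for every $D$ with $j\in\N_D$.
\end{enumerate}
By (D2), two elements with a common edge have a common node. By (D3), each element has a node of positive mass. We set
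\[
v_h=\sum_jv_j\chi_j,\qquad\sca uv=\sum_jm_ju_jv_j,\qquad\delta^Dv=\max_{\N_D}v-\min_{\N_D}v .
\]
Let $\Lambda_i^D$ be the mean of $\Lambda_i$ on $D$. Diffusion is discretized by $a_i=\sum_Da_i^D$, $0\le i\le N$, and the mobility by functions $\eta^D$.
\begin{enumerate}
\item[(D4)] The form $a_i^D$ is bilinear and symmetric. For all $v\in\R^\N$ and all affine functions $\ell$,
\[
\frac{(\delta^Dv)^2}{\theta^\star}\le a_i^D(v,v)\le\theta^\star(\delta^Dv)^2,\qquad a_i^D(v,\ell_\T)=\Lambda_i^D\nabla\ell\cdot\int_{\partial D}\gamma v\,\n .
\]
\item[(D5)] $\eta^D(u,\Phi)$ is continuous in $(u,\Phi)\in(0,\infty)^\N\times\R^\N$, and
\[
\min_{\N_D}u\le\eta^D(u,\Phi)\le\max_{\N_D}u,\qquad\eta^D(u,\Phi)\ge\frac{e^{-\delta^D\Phi}\max_{\N_D}u}{\theta^\star(1+\delta^D\log u)} .
\]
\end{enumerate}
Condition (D4) is the familiar pair of stability and exactness on affine functions; see for instance \cite{DEGGH18}. The arithmetic mean of the nodal values satisfies (D5).

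\subsection{The nonlinear schemes}

Let $\dt\in(0,1]$ and $t^n=n\dt$. At nodes of positive mass, define $u_{i,\T}^0$ and $b_\T$ by $m_ju_{i,j}^0=\int\chi_ju_i^0$ and $m_jb_j=\int\chi_jb$. For $n\ge1$ we seek $u_{i,\T}^n\in(0,\infty)^\N$ and $\phi_\T^n\in\R^\N$ such that, for all $\psi\in\R^\N$,
\begin{subequations}\label{scheme}
\begin{align}
&\sca{u_{i,\T}^n-u_{i,\T}^{n-1}}{\psi}+\dt\,\F_i^n(\psi)=0,\qquad\F_i^n(\psi)=\sum_D\eta^D(u_{i,\T}^n,\Phi_{i,\T}^n)\,a_i^D(g_i^n,\psi),\label{sch1}\\
&g_i^n=\log u_{i,\T}^n+\Phi_{i,\T}^n,\qquad\Phi_{i,\T}^n=V_{i,\T}+z_i\phi_\T^n,\\
&a_0(\phi_\T^n,\psi)=\Big\llbracket\sum_iz_iu_{i,\T}^n+b_\T,\psi\Big\rrbracket,\qquad\sca{\phi_\T^n}{1}=0.\label{sch3}
\end{align}
\end{subequations}
Equation \eqref{sch3} also defines $\phi_\T^0$. The approximate solutions are $u_{i,h,\dt}(t)=(u_{i,\T}^n)_h$ and $\phi_{h,\dt}(t)=(\phi_\T^n)_h$ for $t\in(t^{n-1},t^n]$. Here are four examples.

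\smallskip
\emph{(a) DDFV.} Take a DDFV mesh that is regular in the sense of \cite{CCK18}. The elements are the diamonds, with nodes $K,L,K^*,L^*$, and the triangles are the quarter diamonds. The function $\chi_j$ is half the indicator function of the primal or dual cell, so that $v_h$ is the reconstruction of \cite{CCK18}. On each side of a diamond, $\gamma v$ is the mean of the two end values. Then $\int_{\partial D}\gamma v\,\n=|D|\nabla^Dv$, where $\nabla^D$ is the DDFV gradient. Write the intersection of the diagonals as $(1-s)x_K+sx_L=(1-s^*)x_{K^*}+s^*x_{L^*}$, fix $\kappa>0$, and put
\begin{gather*}
S^Dv=(1-s)v_K+sv_L-(1-s^*)v_{K^*}-s^*v_{L^*},\\
a_i^D(v,w)=|D|\,\nabla^Dv\cdot\Lambda_i^D\nabla^Dw+\kappa\,S^Dv\,S^Dw .
\end{gather*}
Since $S^D$ vanishes on affine functions and $|S^Dv|+d_D|\nabla^Dv|$ is comparable to $\delta^Dv$, (D4) holds. With the arithmetic mean as mobility, we obtain the scheme of \cite{CCK18} with a different penalization of the gap between primal and dual values.

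\emph{(b) Lumped $\mathbb P_1$ elements} on a shape-regular triangulation, as in \cite{CNV21}. Here $a_i^D(v,w)=\int_D\Lambda_i\nabla v\cdot\nabla w$, $\gamma$ is the trace, and the $\chi_j$ are the indicator functions of the barycentric dual cells.

\emph{(c) Hybrid finite volumes} on the regular polygonal meshes of \cite{CHLM22}. The elements are the cells, and $a_i^D$ is the local hybrid form for the tensor $\Lambda_i^D$. The cell node carries $\chi_j=\one_D$. The edge nodes have no mass, and $\gamma v$ is the edge unknown.

\emph{(d) Scharfetter--Gummel.} Let $\Lambda_i=\lambda_i\,\mathrm{Id}$. Take an orthogonal mesh whose triangles with apex $x_K$ and base $\sigma\subset\partial K$ are shape-regular. The elements are the diamonds around the edges $\sigma=K|L$, with nodes $K$ and $L$, and the boundary triangles, with one node. Set $\chi_K=\one_K$, $\gamma v=v_K$ in $K$, and
\[
a_i^D(v,w)=\frac{\lambda_i^D|\sigma|}{|x_K-x_L|}(v_K-v_L)(w_K-w_L),\qquad
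\eta^D=\frac{\int_0^1u_K^{1-s}u_L^s\,e^{(1-s)\Phi_K+s\Phi_L}ds}{\int_0^1e^{(1-s)\Phi_K+s\Phi_L}ds}.
\]
Condition (D5) follows from $(1-e^{-x})/x\ge1/(1+x)$. With $B(x)=x/(e^x-1)$ one has $\eta^D(g_K-g_L)=B(\Phi_L-\Phi_K)u_K-B(\Phi_K-\Phi_L)u_L$, which is the classical flux.

\subsection{Functional spaces}\label{ssec:spaces}

The norms of $L^s(\Omega)$ and $W^{k,s}(\Omega)$ are $\|\cdot\|_s$ and $\|\cdot\|_{k,s}$, and $s'$ is the exponent conjugate to $s$. For $v\in\R^\N$, let $Gv$ be the function equal to $\delta^Dv/d_D$ on $D$, and put
\[
|v|_s=\sca{|v|^s}{1}^{1/s},\qquad|v|_{1,s}=\|Gv\|_s .
\]
The notation $\lesssim$ hides a constant that depends only on the data of \eqref{pb}, on $\theta^\star$ and on the exponents. We may assume that $\theta^\star$ is large enough for example (b) to be admissible on the uniform refinements of some triangulation.

We fix $p\in(2,4)$, so close to $2$ that (A4) and Lemma~\ref{lem:meyers} apply to $p$ and $p'$, and we set
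\[
q=p',\qquad\alpha=\frac12+\frac1p,\qquad r=\frac1\alpha,\qquad\bar p=\frac p{p-2},\qquad\vartheta=\frac p2-1 .
\]
Thus $1<r<q<2$, $1/r'=1-\alpha$, $1/q=1/p+1/\bar p$ and $W^{1,q}(\Omega)\subset L^{r'}(\Omega)$. Lemma~\ref{lem:meyers} and (A4) give
\begin{equation}\label{elliptic}
\|\nabla\Phi_i[v]\|_p\lesssim1+\|v\|_r,\qquad\|\nabla\phi_0[w]\|_p\lesssim\|w\|_r,\qquad\|\nabla\phi_0[w]\|_{r'}\lesssim\|w\|_q .
\end{equation}
Let $A=\mathrm{diag}(A_1,\dots,A_N)$, and let $Z\subset W^{2,p}(\Omega)^N\subset W^{1,\infty}(\Omega)^N$ be its domain in $L^p(\Omega)^N$.

Functions of time are extended by zero to $t<0$. A \emph{window} is an interval $(T,T+1)$ with $T\ge0$. For $F\ge0$ we define
\[
\|F\|_X=\sup_S|S|^{\alpha-1}\int_SF,\qquad\|F\|_Y=\sup_S\int_SF,
\]
where $S$ ranges over the subsets of positive measure of all windows. So $X$ is a uniformly local weak $L^r$ space. Let $k(t)=t^{-\alpha}e^{-\lambda t}$, where $\lambda>0$ is fixed in Lemma~\ref{lem:semi}. The H\"older inequality and Fubini's theorem give
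\begin{equation}\label{Xrules}
\|k\|_X\lesssim1,\quad\|F^\alpha\|_X\le\|F\|_Y^\alpha,\quad\|k*F\|_X\lesssim\|F\|_Y,\quad\|K*F\|_X\le\|K\|_{L^1}\|F\|_X .
\end{equation}
We write $F^*$ for the nonincreasing rearrangement of $F$ on a given interval, and $L(t)=\log(3/t)$. On each window, $F^*(t)\le\|F\|_Xt^{-\alpha}$. If $F\ge3$ and $\|F\|_Y\lesssim1$, then $F^*(t)\lesssim1/t$ on each interval of length at most $2$. In that case, for $a,c>0$,
\begin{equation}\label{rearr}
\big(F^a(\log F)^{-c}\big)^*(t)\lesssim t^{-a}L(t)^{-c}.
\end{equation}

\subsection{Main results}

The discrete free energy and dissipation are
\[
\bE^n=\sum_i\sca{H(u_{i,\T}^n)+V_{i,\T}u_{i,\T}^n}{1}+\frac12a_0(\phi_\T^n,\phi_\T^n),\qquad\bI^n=\sum_i\F_i^n(g_i^n).
\]
The first result says that the schemes are solvable and have the expected structure.

\begin{thm}[Existence of a discrete solution]\label{thm:main1}
For every $n\ge1$, the system \eqref{scheme} has a positive solution. Every solution conserves the masses and satisfies $\bE^n+\dt\,\bI^n\le\bE^{n-1}$.
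\end{thm}

The main result of the paper is the following error estimate.

\begin{thm}[Uniform-in-time error estimate]\label{thm:main2}
Assume (A1)--(A4). Then \eqref{pb} has a unique weak solution $u$. For every $q\in[1,2)$ and every $\theta^\star$ there is a constant $C$, depending only on the data, $q$ and $\theta^\star$, with the following property. For every discretization satisfying (D1)--(D5), every $\dt\in(0,1]$ and every solution of \eqref{scheme},
\begin{equation}\label{main}
\sup_{T\ge0}\int_T^{T+1}\Big(\|u_{h,\dt}-u\|_q+\|\phi_{h,\dt}-\phi[u]\|_q\Big)dt\le C\big(h+\sqrt\dt\big).
\end{equation}
Moreover, for all $\zeta\in C_c^\infty(\Omega)^N$,
\begin{equation}\label{mainweak}
\sup_{t>0}\Big|\int_\Omega(u_{h,\dt}-u)(t)\cdot\zeta\Big|\le C\big(h+\sqrt\dt\big)\|\zeta\|_{2,\infty}.
\end{equation}
\end{thm}

It suffices to prove this for $q$ close to $2$, so we use the exponent $q$ of Section~\ref{ssec:spaces}. The two terms of the bound are balanced when $\dt\sim h^2$, which is the scaling used in the experiments of \cite{CCK18}. Both exponents are optimal, already for the heat equation.

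\begin{prop}[Optimality]\label{prop:opt}
Let $\Omega=(0,1)^2$, $N=1$, $z_1=0$, $V_1=b=0$ and $\Lambda_0=\Lambda_1=\mathrm{Id}$.
\begin{enumerate}
\item[(i)] Suppose that the triangles in (D1) have diameter at least $h/\theta^\star$, and that the $\chi_j$ are constant on each of them. For small $h$ there are two initial data, with values in $[1/2,3/2]$ and with the same $u_\T^0$, whose solutions are at distance at least $ch$ in $L^1(\Omega\times(0,1))$. Here $c>0$ depends only on $\theta^\star$.
\item[(ii)] For every $\sigma>1/2$ there are $q<2$ and a datum satisfying (A1) such that the distance in $L^1(0,1;L^q(\Omega))$ from $u$ to the functions that are constant on each time step is not $O(\dt^\sigma)$.
\end{enumerate}
\end{prop}

\begin{rem}
The original penalization of \cite{CCK18} is not exact on affine functions and is not covered, nor is the unpenalized DDFV scheme. Assumptions (A3) and (A4) are stronger than those needed in \cite{CCK18} for convergence without a rate. We do not address the higher orders observed for smooth data. The restriction to two dimensions is essential in Section~\ref{sec:stab}.
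\end{rem}

\section{Energy and dissipation estimates, existence of a solution to the scheme}\label{sec:energy}

\subsection{{\em A priori} estimates}

We use the lifting $E:\R^\N\to W^{1,\infty}(\Omega)$ of Lemma~\ref{lem:lift}.

\begin{prop}[Fundamental estimates]\label{prop:base}
Every solution of \eqref{scheme} satisfies $\sca{u_{i,\T}^n}1=\int_\Omega u_i^0$ and $\bE^n+\dt\,\bI^n\le\bE^{n-1}$. Moreover,
\begin{equation}\label{base}
\sup_n\Big(\sum_i\sca{H(u_{i,\T}^n)}1+|\phi_\T^n|_{1,2}^2\Big)+\sum_{n\ge1}\dt\,\bI^n\lesssim1 .
\end{equation}
\end{prop}

\begin{proof}
Test \eqref{sch1} with $1$, then with $g_i^n$. Since the electric energy is convex,
\begin{equation}\label{convex}
\sum_i\sca{u_{i,\T}^n-u_{i,\T}^{n-1}}{g_i^n}\ge\bE^n-\bE^{n-1}+\mathbb B^n,
\end{equation}
where
\[
\mathbb B^n=\sum_i\Big\llbracket u_{i,\T}^{n-1}\log\frac{u_{i,\T}^{n-1}}{u_{i,\T}^n}-u_{i,\T}^{n-1}+u_{i,\T}^n,1\Big\rrbracket\ge0 .
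\]
It remains to bound $\bE^0$. Jensen's inequality bounds the entropy. For the electric part,
\[
a_0(\phi_\T^0,\phi_\T^0)=\int_\Omega\Big(\sum_iz_iu_i^0+b\Big)(\phi_\T^0)_h .
\]
If $\phi_\T^0\ne0$, set $f=(\phi_\T^0)_h/|\phi_\T^0|_{1,2}$. By \eqref{lift}, $f$ is the sum of a bounded function and a function that is bounded in $H^1(\Omega)$. Trudinger's inequality gives $\int e^{|f|}\lesssim1$. Since $u_i^0|f|\le H(u_i^0)+e^{|f|}$, we get $|\phi_\T^0|_{1,2}\lesssim1$.
\end{proof}

Put $\I^n=3+\bI^n$. Quantities indexed by $n\ge1$ are also regarded as functions of time, constant on $(t^{n-1},t^n]$. By \eqref{base},
\begin{equation}\label{Ibounds}
\|\I\|_Y\lesssim1,\qquad\dt\,\I\lesssim1 .
\end{equation}
The next lemma converts the dissipation into a bound on the Fisher information and on the defect in the chain rule. We fix $n\ge1$ and a species, and we omit the indices $n$, $i$ and $\T$.

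\begin{lem}\label{lem:Fisher}
There is a positive vector $\check u$, equal to $u$ at the nodes of positive mass, with the following properties. Let $M$ be the function equal to $M_D=\max_{\N_D}\check u$ on $D$. Then, for $1<s<\infty$,
\begin{equation}\label{apriori}
\begin{gathered}
\|M\|_1\lesssim1,\qquad\|M\|_s\lesssim\I^{1/s'}(\log\I)^{-1/s},\\
|\sqrt{\check u}|_{1,2}^2\lesssim\I,\qquad|\check u|_{1,q}\lesssim\I^\alpha,\qquad|\Phi|_{1,p}\lesssim\I^{1-\alpha}.
\end{gathered}
\end{equation}
Moreover, for all $\psi\in\R^\N$,
\begin{gather}
\Big|\F(\psi)-a(\check u,\psi)-\sum_DM_D\,a^D(\Phi,\psi)\Big|\lesssim h\I\|G\psi\|_\infty,\label{chain}\\
|\F(\psi)|\lesssim\min\big(\I^\alpha|\psi|_{1,p},\ \bI^{1/2}\|G\psi\|_\infty\big)+h\I\|G\psi\|_\infty.\label{fluxbound}
\end{gather}
\end{lem}

\begin{proof}
\emph{Step 1: truncation.} By \eqref{base} there is $C_0\lesssim1$ such that $\delta^D\Phi\le C_0$ for all $D$. Let $L_0=2C_0+1$ and $\bar u^D=\max_{\N_D}u$. Call $D$ \emph{flat} if $\delta^D\log u\le L_0$, and \emph{steep} otherwise. On a flat element, $\eta^D$ and all the nodal values of $u$ are comparable to $\bar u^D$. On a steep element, $\delta^Dg\ge\frac12\delta^D\log u\ge\frac12$, so (D4) and (D5) give
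\begin{equation}\label{steep}
\bar u^D+\eta^D\delta^Dg\lesssim\eta^Da^D(g,g).
\end{equation}
Define
\[
\check u_j=\min\Big(u_j,\ e^{L_0}\max\{u_l:\ m_l>0,\ j\text{ and }l\text{ are nodes of a common element}\}\Big).
\]
Then $\check u=u$ at the nodes of positive mass and at all nodes of flat elements. Each $\check u_j$ is bounded by a multiple of the value at a nearby node of positive mass. Hence (D3) and \eqref{base} give $\int M\log(3+M)\lesssim1$.

\smallskip
\emph{Step 2: Fisher information.} Set
\[
\J=3+\sum_{\text{species}}\Big(\sum_{D\text{ flat}}\bar u^D(\delta^D\log u)^2+\sum_{D\text{ steep}}\bar u^D\Big).
\]
Clearly $|\sqrt{\check u}|_{1,2}^2\lesssim\J$. The function $\xi=E\sqrt{\check u}$ therefore satisfies the hypotheses of Lemma~\ref{lem:GN} with $x=\J$. Since $\xi^2=\check u_j$ on the disc $B_j$ of Lemma~\ref{lem:lift},
\[
\|M\|_s\lesssim\|\xi^2\|_s\lesssim\J^{1/s'}(\log\J)^{-1/s}.
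\]
Lemma~\ref{lem:meyers} now gives $|\Phi|_{1,p}\lesssim1+\sum_i\|M_i\|_r\lesssim\J^{1-\alpha}$. It follows that
\begin{equation}\label{drift}
\int_\Omega M(G\Phi)^2\le\|M\|_{\bar p}\,|\Phi|_{1,p}^2\lesssim\J(\log\J)^{-1/\bar p}.
\end{equation}
On flat elements, $\bar u^D(\delta^D\log u)^2\lesssim\eta^Da^D(g,g)+M_D(\delta^D\Phi)^2$. Together with \eqref{steep} and \eqref{drift}, this yields $\J\lesssim\I+\J(\log\J)^{-1/\bar p}$. Hence $\J\lesssim\I$. Finally $G\check u\le2\sqrt M\,G\sqrt{\check u}$, so $|\check u|_{1,q}\lesssim\|M\|_{\bar p}^{1/2}\I^{1/2}\lesssim\I^\alpha$. This proves \eqref{apriori}.

\smallskip
\emph{Step 3: the flux.} The contribution of a flat element to the left-hand side of \eqref{chain} is
\[
a^D(\eta^D\log u-u,\psi)+(\eta^D-M_D)\,a^D(\Phi,\psi).
\]
For $j,l\in\N_D$ one has $u_j-u_l=\tilde u\,(\log u_j-\log u_l)$ with $\tilde u$ between $u_j$ and $u_l$. Moreover $|\eta^D-\tilde u|$ and $|\eta^D-M_D|$ are at most $M_D\,\delta^D\log u$. The contribution is therefore
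\[
\lesssim M_D\big((\delta^D\log u)^2+(\delta^D\Phi)^2\big)\delta^D\psi .
\]
On a steep element, each of the three terms in \eqref{chain} is $\lesssim\eta^Da^D(g,g)\,\delta^D\psi$ by \eqref{steep}. Summing, and using $\J\lesssim\I$, \eqref{drift} and $\delta^D\psi\le h\|G\psi\|_\infty$, we obtain \eqref{chain}.

The steep elements contribute $O(h\I\|G\psi\|_\infty)$ to $\F(\psi)$. By the Cauchy--Schwarz inequality, the flat ones contribute $O(\bI^{1/2}\|\sqrt M\,G\psi\|_2)$. The H\"older inequality and \eqref{apriori} then give \eqref{fluxbound}.
\end{proof}

\subsection{Existence of a solution to the scheme}

We complete the proof of Theorem~\ref{thm:main1} by working in the variables $g=(g_i)\in(\R^\N)^N$. Given $g$, let $\phi$ minimize the strictly convex function
\[
\frac12a_0(\phi,\phi)+\sum_i\sca{e^{g_i-V_{i,\T}-z_i\phi}}1-\sca{b_\T}\phi
\]
among the vectors with $\sca\phi1=0$. Put $u_i=e^{g_i-V_{i,\T}-z_i\phi}$. Then \eqref{sch3} holds for test vectors of zero mean, which is enough for \eqref{convex}. Let $\mathcal P(g)$ be the residual of \eqref{sch1}. It depends continuously on $g$.

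Suppose that $\mathcal P(g)\cdot g\le0$. By \eqref{convex}, the quantities associated with $g$ satisfy $\bE+\mathbb B+\dt\,\bI\le\bE^{n-1}$. We deduce bounds that are independent of $g$ but may depend on the discretization. First, $\phi$ is bounded. Next, for each species there is a node with $m_ju_{i,j}^{n-1}>0$, and $\mathbb B$ bounds $|\log u_{i,j}|$ at this node. If $|\log u_i|$ is bounded at one node of $D$, then (D5) and the bound on $\bI$ bound $\delta^D\log u_i$. Since the mesh is connected, $g$ is bounded.

Thus $\mathcal P(g)\cdot g>0$ on a large sphere, and Brouwer's theorem provides a zero of $\mathcal P$. This zero conserves the masses. By (A2), equation \eqref{sch3} then also holds for constant test vectors. \qed

\section{Consistency of the schemes}\label{sec:cons}

Let $\nabla^\DD v$ be the field equal to $|D|^{-1}\int_{\partial D}\gamma v\,\n$ on $D$. It satisfies $|\nabla^\DD v|\lesssim Gv$. The following two estimates are of the type used for gradient discretizations \cite{DEGGH18}.

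\begin{lem}\label{lem:lin}
Let $s\in\{p,q\}$, $v\in\R^\N$, $\psi\in W^{2,s'}(\Omega)$, and $F\in W^{1,s'}(\Omega)^2$ with $F\cdot\n=0$ on $\partial\Omega$. Then
\begin{gather}
\Big|a_i^D(v,\psi_\T)-\int_D\nabla^\DD v\cdot\Lambda_i\nabla\psi\Big|\lesssim h\|Gv\|_{L^s(D)}\|\nabla^2\psi\|_{L^{s'}(D)},\label{lin1}\\
\Big|\int_\Omega\big(\nabla^\DD v\cdot F+v_h\dv F\big)\Big|\lesssim h|v|_{1,s}\|\nabla F\|_{s'}.\label{lin2}
\end{gather}
In particular, if $\Lambda_i\nabla\psi\cdot\n=0$ on $\partial\Omega$, then
\begin{equation}\label{lin3}
\Big|a_i(v,\psi_\T)-\int_\Omega v_hA_i\psi\Big|\lesssim h|v|_{1,s}\|\nabla\psi\|_{1,s'}.
\end{equation}
\end{lem}

\begin{proof}
By (D4), the left-hand side of \eqref{lin1} vanishes for affine $\psi$. The Bramble--Hilbert lemma then gives \eqref{lin1}. For \eqref{lin2}, let $v_D$ be one of the nodal values of $v$ on $D$, and let $F_D$ be the mean of $F$ on $D$. The integral over $D$ equals
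\[
\int_D(v_h-v_D)\dv F+\int_{\partial D}(\gamma v-v_D)(F_D-F)\cdot\n+\int_{\partial D}\gamma v\,F\cdot\n .
\]
The last terms add up to zero. The first two are $\lesssim\delta^Dv\,\|\nabla F\|_{L^1(D)}\le h\int_DGv\,|\nabla F|$.
\end{proof}

From now on we write $U=u_{h,\dt}$. Products of vectors, the bracket $\sca\cdot\cdot$ and $\F$ are summed over the species. Put $\Pi\psi=(\psi_\T)_h-\psi$. Morrey's inequality gives, for $2<s\le\infty$,
\begin{equation}\label{morrey}
\|\Pi\psi\|_s\lesssim h\|\nabla\psi\|_s,\qquad|\psi_\T|_{1,s}\lesssim\|\nabla\psi\|_s .
\end{equation}
The error due to mass lumping is
\[
\beta(\psi)=\sca{u_\T}{\psi_\T}-\int_\Omega U\cdot\psi=\sum_j\int_\Omega\chi_j\,u_j\cdot(\psi(x_j)-\psi).
\]
Replacing $u_j$ by $U$ in the last sum gives $\int U\cdot\Pi\psi$. So Morrey's inequality and \eqref{apriori} also yield
\begin{equation}\label{lump}
|\beta(\psi)|\lesssim h\|M\|_{s'}\|\nabla\psi\|_s\quad(2<s\le\infty),\qquad\Big|\beta(\psi)-\int_\Omega U\cdot\Pi\psi\Big|\lesssim h^2\I^\alpha\|\nabla\psi\|_p .
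\end{equation}
By \eqref{lift} and \eqref{apriori}, the function $\tilde U=E\check u$ satisfies
\begin{equation}\label{Utilde}
\|\tilde U\|_{1,q}\lesssim\I^\alpha,\qquad\|\tilde U\|_{\bar p}\lesssim\I^{2/p},\qquad\|\tilde U-U\|_q+\|\tilde U-M\|_q\lesssim h\I^\alpha .
\end{equation}
For $\psi\in Z$, define the residual
\[
\Rc(\psi)=\F(\psi_\T)-\int_\Omega U\cdot A\psi-\sum_i\int_\Omega U_i\nabla\Phi_i[U]\cdot\Lambda_i\nabla\psi_i .
\]
It is bounded in terms of the dissipation alone.

\begin{prop}\label{prop:res}
At every time $t>0$, and for all $\psi\in Z$,
\begin{gather}
\|\phi_{h,\dt}-\phi[U]\|_p\lesssim h\I^{1-\alpha},\label{poterr}\\
|\Rc(\psi)|\lesssim h\I^\alpha\|\nabla\psi\|_{1,p}+h\I\|\nabla\psi\|_\infty.\label{res}
\end{gather}
\end{prop}

\begin{proof}
Let $\zeta\in L^q(\Omega)$ have zero mean and norm one, and solve $A_0f=\zeta$. By (A4), $\|\nabla f\|_{1,q}\lesssim1$, and so $\|\nabla f\|_{r'}\lesssim1$. By \eqref{lin3} and \eqref{sch3},
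\[
\int_\Omega\phi_{h,\dt}\,\zeta=\Big\llbracket\sum_iz_iu_{i,\T}+b_\T,f_\T\Big\rrbracket+O(h|\phi_\T|_{1,p}).
\]
By \eqref{morrey} and \eqref{lump} with $s=r'$, the bracket differs from $\int(\sum_iz_iU_i+b)f=\int\phi[U]\zeta$ by $O(h+h\|M\|_r)$. Since $|\phi_\T|_{1,p}\lesssim1+\|M\|_r\lesssim\I^{1-\alpha}$, we obtain \eqref{poterr}. The $V_i$ are Lipschitz, so the same bound holds for $(\Phi_{i,\T})_h-\Phi_i[U]$.

To prove \eqref{res}, fix a species and write $\approx$ for equality up to a multiple of the right-hand side of \eqref{res}. We start from \eqref{chain}. By \eqref{lin3} and \eqref{apriori}, $a(\check u,\psi_\T)\approx\int UA\psi$. For the drift term, let $F=\tilde U\Lambda\nabla\psi$. Then $F\cdot\n=0$ and, by \eqref{Utilde},
\[
\|\nabla F\|_q\lesssim\I^\alpha\|\nabla\psi\|_\infty+\I^{2/p}\|\nabla\psi\|_{1,p}.
\]
Since $1-\alpha+2/p=\alpha$, we have $h\I^{1-\alpha}\|\nabla F\|_q\approx0$ and $\|M\,G\Phi_\T\|_q\lesssim\I^\alpha$. Therefore
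\begin{align*}
\sum_DM_Da^D(\Phi_\T,\psi_\T)&\approx\int_\Omega M\nabla^\DD\Phi_\T\cdot\Lambda\nabla\psi\approx\int_\Omega\nabla^\DD\Phi_\T\cdot F\approx-\int_\Omega(\Phi_\T)_h\dv F\\
&\approx\int_\Omega\nabla\Phi[U]\cdot F\approx\int_\Omega U\nabla\Phi[U]\cdot\Lambda\nabla\psi .
\end{align*}
These five steps use, in order, \eqref{lin1}, \eqref{Utilde}, \eqref{lin2}, \eqref{poterr}, and \eqref{Utilde} together with \eqref{elliptic}.
\end{proof}

For $s\in(t^{n-1},t^n]$, write $\lfloor s\rfloor=t^{n-1}$ and $\lceil s\rceil=t^n$. Summation by parts in \eqref{sch1} gives, for $\psi\in C^1([0,t];Z)$,
\begin{equation}\label{discweak}
\sca{u_\T(t)}{\psi_\T(t)}-\int_\Omega u^0\cdot(\psi_\T(0))_h=\int_0^t\sca{u_\T(s)}{\partial_s\psi_\T}\,ds-\int_0^{\lceil t\rceil}\F(s)\big(\psi_\T(\lfloor s\rfloor)\big)\,ds .
\end{equation}

\section{Stability of the continuous problem}\label{sec:stab}

For a weak solution $u$, put $\I_u=3+\sum_i\|\nabla\sqrt{u_i}\|_2^2$. Lemma~\ref{lem:GN} and \eqref{elliptic} give
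\begin{equation}\label{uest}
\|u\|_s\lesssim\I_u^{1/s'}(\log\I_u)^{-1/s},\qquad\|u\|_{1,q}+\|u_i\nabla\Phi_i[u]\|_q\lesssim\I_u^\alpha,
\end{equation}
with constants that depend on a bound for the entropy. Hence $u$ has a representative that is weakly continuous in $L^1(\Omega)^N$, and for $\psi\in C^1([0,t];Z)$,
\begin{equation}\label{contweak}
\int_\Omega u(t)\cdot\psi(t)-\int_\Omega u^0\cdot\psi(0)=\int_0^t\!\!\int_\Omega\Big(u\cdot(\partial_s\psi-A\psi)-\sum_iu_i\nabla\Phi_i[u]\cdot\Lambda_i\nabla\psi_i\Big).
\end{equation}
Conversely, \eqref{uest} and \eqref{contweak} imply the weak formulation, because $Z$ is dense in $W^{1,p}(\Omega)^N$ by Lemma~\ref{lem:meyers}.

\subsection{Existence and relaxation to equilibrium}

The results of this subsection are classical for more regular data \cite{GG86,BHN94,BD00}. We include short proofs under our hypotheses.

\begin{prop}\label{prop:exist}
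There is a weak solution $u$ such that
\begin{equation}\label{ubounds}
\sup_{t\ge0}\sum_i\int_\Omega H(u_i(t))+\|\I_u\|_Y+\int_0^\infty\|\partial_tu\|_{Z'}^2\,dt\lesssim1 .
\end{equation}
\end{prop}

\begin{proof}
Take a sequence of discretizations as in example (b), with $h,\dt\to0$. The functionals $\psi\mapsto\sca{u_\T(t)}{\psi_\T}$ are measures of bounded mass, so they stay in a compact subset of $Z'$. By \eqref{fluxbound}, their variation in time with values in $Z'$ is locally bounded. Helly's theorem gives a subsequence that converges in $L^1_{\rm loc}([0,\infty);Z')$. By \eqref{lump} and \eqref{Utilde}, $\tilde U$ converges in the same space and is bounded in $L^1_{\rm loc}(W^{1,q})$. By Ehrling's lemma, $\tilde U$ and $U$ converge in $L^1_{\rm loc}(L^q)$ to a limit $u$.

Since $U$ is bounded in $L^p_{\rm loc}(L^q)$, it converges in $L^2_{\rm loc}(L^q)$. By \eqref{elliptic}, $U_i\nabla\Phi_i[U]$ then converges in $L^1_{\rm loc}(L^1)$. Using \eqref{fluxbound}, \eqref{lump} and \eqref{res}, we can pass to the limit in \eqref{discweak}, and we obtain \eqref{contweak}.

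The entropy bound follows from \eqref{base} and Fatou's lemma. The function $\xi=E\sqrt{\check u}$ satisfies $\|\nabla\xi\|_2^2\lesssim\I$ and $\|\xi^2-U\|_q\lesssim h\I^\alpha$, which gives the bound on $\I_u$. The bound on $\partial_tu$ follows from \eqref{base} and the estimate $|\F(\psi_\T)|\lesssim(\bI^{1/2}+h\I)\|\psi\|_Z$.
\end{proof}

In what follows, $u$ denotes this solution.

\begin{lem}\label{lem:equi}
There is a unique Lipschitz family $u^\infty$ with the masses of $u^0$ and of the form $u_i^\infty=c_ie^{-\Phi_i[u^\infty]}$, with constants $c_i>0$. The function $\omega(t)=\|u(t)-u^\infty\|_r$ tends to zero in measure on the window $(T,T+1)$ as $T\to\infty$.
\end{lem}

\begin{proof}
If $v$ and $v'$ are two such families, then
\[
\sum_i\int_\Omega(v_i-v_i')(\log v_i-\log v_i')+\int_\Omega\Lambda_0\nabla\phi_0[v-v']\cdot\nabla\phi_0[v-v']=0,
\]
so $v=v'$.

Let $t_m\to\infty$ be times at which $\I_u$ is bounded and $\|\partial_tu\|_{Z'}\to0$. A subsequence of $u(t_m)$ converges in every $L^s$, $s<\infty$, to a stationary solution $v\in W^{1,q}(\Omega)^N$. By (A4), $\Phi_i[v]$ is Lipschitz, so $A_iv_i\in H^1(\Omega)'$. The uniqueness part of Lemma~\ref{lem:meyers} gives $v_i\in H^1(\Omega)$. Testing the equation with $v_ie^{\Phi_i[v]}$ shows that this function is constant.

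By \eqref{ubounds} and Chebyshev's inequality, such times $t_m$ can be chosen in any sequence of sets of measure bounded below that lie in windows tending to infinity. This proves the existence of $u^\infty$ and the convergence in measure.
\end{proof}

\subsection{The linearized problem}

For $\psi\in Z$, let $\Xi[\psi]\in H^1(\Omega)$ be the function of zero mean such that
\[
\int_\Omega\Lambda_0\nabla\Xi[\psi]\cdot\nabla f=\sum_iz_i\int_\Omega u_i^\infty\Lambda_i\nabla\psi_i\cdot\nabla f\qquad\forall f\in H^1(\Omega).
\]
The adjoint of the linearization at $u^\infty$ is
\[
(\Lc\psi)_i=A_i\psi_i+\Lambda_i\nabla\Phi_i[u^\infty]\cdot\nabla\psi_i+z_i\Xi[\psi].
\]
Indeed, let $v,v'\in L^q(\Omega)^N$ have the masses of $u^0$, and let $w=v'-v$. Then
\begin{equation}\label{linearize}
\int_\Omega w\cdot A\psi+\sum_i\int_\Omega\big(v_i'\nabla\Phi_i[v']-v_i\nabla\Phi_i[v]\big)\cdot\Lambda_i\nabla\psi_i=\int_\Omega w\cdot\Lc\psi+\int_\Omega Q\cdot\nabla\psi,
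\end{equation}
where $Q_i=z_i\Lambda_i\big(w_i\nabla\phi_0[v'-u^\infty]+(v_i-u_i^\infty)\nabla\phi_0[w]\big)$. By \eqref{elliptic},
\begin{equation}\label{Q}
\|Q\|_1\lesssim\big(\|v-u^\infty\|_r+\|v'-u^\infty\|_r\big)\|w\|_q .
\end{equation}

We use the following standard facts. The semigroup $e^{-tA}$ is symmetric and Markovian, and it maps $L^{s_1}$ to $L^{s_2}$ with norm $O(t^{1/s_2-1/s_1})$ for $s_1\le s_2$ and $t\le2$ \cite{Dav89}. It is analytic on $L^p$ and has maximal regularity \cite{Lam87}. This means that, on a bounded time interval, the solution of $\partial_t\Psi+A\Psi=\zeta$ with zero initial value satisfies $\|\Psi\|_{L^{r'}(Z)}\le C\|\zeta\|_{L^{r'}(L^p)}$. Analyticity and maximal regularity persist under perturbations of relative bound zero \cite{KW04}. Since $\|(\Lc-A)\psi\|_p\lesssim\|\nabla\psi\|_p$, both properties hold for $\Lc$.

\begin{lem}\label{lem:semi}
There is $\lambda>0$ such that, for $\|\zeta\|_p\le1$, the function $\psi(t)=e^{-t\Lc}\zeta$ with its mean removed satisfies
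\begin{equation}\label{semi}
\|\psi\|_p+t^{1/2}\|\nabla\psi\|_p+t^{1/p}\|\psi\|_\infty+t^\alpha\|\nabla\psi\|_\infty+t\|\psi\|_{2,p}+t^{3/2}\|\nabla\partial_t\psi\|_p\lesssim e^{-\lambda t}.
\end{equation}
The same holds for $e^{-tA}$.
\end{lem}

\begin{proof}
The operator $\Lc$ vanishes on constants and has compact resolvent. We claim that its eigenvalues on the quotient by the constants are positive. Let $\Lc\psi=\sigma\psi+c$, with $c$ constant and $\psi$ complex and nonconstant. Put $\hat g_i[w]=w_i/u_i^\infty+z_i\phi_0[w]$. The form
\[
\int_\Omega\hat g[w]\cdot w'=\sum_i\int_\Omega\frac{w_iw_i'}{u_i^\infty}+\int_\Omega\Lambda_0\nabla\phi_0[w]\cdot\nabla\phi_0[w']
\]
is a scalar product on the real elements of $L^2(\Omega)^N$ with zero masses. So there is a complex $w\ne0$ with zero masses such that $\hat g[w]-\overline\psi$ is constant. This $w$ belongs to $H^1(\Omega)^N$, and
\[
\sigma\int_\Omega w\cdot\overline{\hat g[w]}=\int_\Omega w\cdot\Lc\psi=\sum_i\int_\Omega u_i^\infty\Lambda_i\nabla\hat g_i[w]\cdot\nabla\psi_i=\sum_i\int_\Omega u_i^\infty\Lambda_i\nabla\overline{\psi_i}\cdot\nabla\psi_i>0 .
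\]
Hence $\sigma>0$, and the analytic semigroup decays exponentially on the quotient. This bounds $\psi$, $t\Lc\psi$ and $t^2\Lc^2\psi$ in $L^p$, modulo constants, by $Ce^{-\lambda t}$. The remaining bounds follow from (A4) and the Gagliardo--Nirenberg inequalities. The case of $A$ is the same, with its spectral gap.
\end{proof}

\subsection{A critical Gronwall lemma}

The next estimate is where the finiteness of the initial entropy matters most. Put
\[
\mu(t)=\sum_i\int_{\{u_i^0>t^{-1/2}\}}u_i^0,\qquad\text{so that}\qquad\int_0^1\mu(t)\frac{dt}t=2\sum_i\int_\Omega u_i^0\log_+u_i^0<\infty .
\]

\begin{lem}\label{lem:kato}
There is a bounded function $\Theta(\tau,T)$, nondecreasing in $\tau\in(0,1]$ and nonincreasing in $T\ge0$, such that
\begin{equation}\label{kato}
\int_S\omega F\le\Theta(|S|,\inf S)\,\|F\|_X
\end{equation}
for all $F\ge0$ and all subsets $S$ of a window. Moreover $\Theta(\tau,0)\to0$ as $\tau\to0$, and $\Theta(1,T)\to0$ as $T\to\infty$.
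\end{lem}

\begin{proof}
Let $\omega_T^*$ be the rearrangement of $\omega$ on $(T,T+1)$. By the Hardy--Littlewood inequality, \eqref{kato} holds with
\[
\Theta(\tau,T)=\sup_{T'\ge T}\int_0^\tau\omega_{T'}^*(t)\,t^{-\alpha}dt .
\]
By Lemma~\ref{lem:equi}, $\omega_T^*(t)\to0$ for each $t>0$ as $T\to\infty$. By dominated convergence, it suffices to bound all the $\omega_T^*$ by one function that is integrable against $t^{-\alpha}dt$.

Let $t_0=\max(T-1,0)$, and write $u(t)=e^{-(t-t_0)A}u(t_0)+v(t)$ on $(t_0,t_0+2)$.

\smallskip
\emph{The linear part.} If $t_0>0$, its $L^r$ norm is bounded on the window. If $t_0=0$, this norm is nonincreasing in time. Splitting $u^0$ at the level $t^{-1/2}$, we find
\[
\|e^{-tA}u^0\|_r\lesssim t^{\alpha-1}\mu(t)+t^{(\alpha-1)/2},
\]
which is integrable against $t^{-\alpha}dt$.

\smallskip
\emph{The nonlinear part.} Let $f=\sum_i\|u_i\nabla\Phi_i[u]\|_1$. By \eqref{elliptic} and \eqref{uest},
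\[
f\lesssim\|u\|_q(1+\|u\|_r)\lesssim\I_u^{1/2}(\log\I_u)^{-3/2}.
\]
Hence \eqref{rearr} gives
\begin{equation}\label{fstar}
f^*(t)\lesssim t^{-1/2}L(t)^{-3/2}.
\end{equation}
Testing \eqref{contweak} with $e^{-(t-s)A}\zeta$ yields $\|v(t)\|_q\lesssim\int_{t_0}^t(t-s)^{-\alpha}f(s)\,ds$. O'Neil's inequality \cite{ONe63} states that
\[
(f_1*f_2)^*(t)\le\frac1t\int_0^tf_1^*\int_0^tf_2^*+\int_t^\infty f_1^*f_2^* .
\]
It shows that $x=3+\|v\|_q$ satisfies $x^*(t)\lesssim t^{-1/p}L(t)^{-3/2}$.

By \eqref{ubounds} and Jensen's inequality, $\int|v|\log(3+|v|)\lesssim1$. Split $v$ at the level $x^{p/2}$, and use $\|\cdot\|_r\le\|\cdot\|_1^{1-\vartheta}\|\cdot\|_q^\vartheta$ for the upper part. This gives
\[
\|v\|_r\lesssim x^{\vartheta/2}+x^\vartheta(\log x)^{\vartheta-1}.
\]
Since $\vartheta/p=1-\alpha$, the rearrangement of $\|v\|_r$ is $\lesssim t^{\alpha-1}L(t)^{-1-\vartheta/2}$. This is integrable against $t^{-\alpha}dt$. We conclude with the inequality $(f_1+f_2)^*(t)\le f_1^*(t/2)+f_2^*(t/2)$.
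\end{proof}

\begin{lem}\label{lem:gronwall}
Let $\omega_1\ge0$ satisfy \eqref{kato} with $2\Theta$ in place of $\Theta$. Let $y\ge0$ belong to $L^p(0,T)$, and suppose that $y\le F+C_0\,k*(\omega_1y)$ on $(0,T)$. Then
\[
\|y\one_{(0,T)}\|_X\le C\|F\one_{(0,T)}\|_X,
\]
where $C$ depends on $C_0$ and $\Theta$ but not on $T$. If the condition $\Theta(1,T)\to0$ is dropped, the same holds with $C$ depending on $T$.
\end{lem}

\begin{proof}
Let $\nu(t)=\|y\one_{(0,t)}\|_X$, which is finite because $p>r$. For $t_1<t_2\le T$, split the convolution at $t_1$. By \eqref{Xrules} and \eqref{kato},
\[
\nu(t_2)\le\|F\one_{(0,T)}\|_X+C\,\Theta(1,0)\,\nu(t_1)+C\,\Theta\big(\min(t_2-t_1,1),t_1\big)\,\nu(t_2).
\]
The last term can be absorbed if $t_2-t_1$ is smaller than a fixed $\tau$, and also if $t_1$ is at least a fixed $T_1$. Finitely many steps of length less than $\tau$ reach $T_1$, and one more step reaches $T$.
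\end{proof}

\subsection{Uniqueness and regularity in time}

Let $u'$ be a weak solution with the same masses as $u$, and let $y=\|u'-u\|_q$. Test the two equations with $e^{-(t-s)\Lc}\zeta$, for $\zeta$ in the domain of $\Lc^2$. By \eqref{linearize}, \eqref{Q}, \eqref{semi} and density,
\begin{equation}\label{twosol}
y(t)\le\sup_{\|\zeta\|_p\le1}\Big|\int_\Omega(u'(0)-u^0)\cdot e^{-t\Lc}\zeta\Big|+C\,k*\big((\omega+\|u'-u^\infty\|_r)\,y\big)(t).
\end{equation}
On a bounded time interval, the proof of Lemma~\ref{lem:kato} applies to $u'$, apart from the limit $T\to\infty$. So Lemma~\ref{lem:gronwall} shows that $u'=u$ if $u'(0)=u^0$. This is the uniqueness statement in Theorem~\ref{thm:main2}.

The same inequality gives $u$ slightly more than half a derivative in time. This will allow us to avoid a logarithmic loss in the error estimate.

\begin{prop}\label{prop:time}
Let $y_\tau(t)=\|u(t+\tau)-u(t)\|_q$. Then $\int_0^\infty\tau^{-3/2}\|y_\tau\|_X\,d\tau\lesssim1$.
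\end{prop}

\begin{proof}
By \eqref{uest}, $\|y_\tau\|_X\lesssim1$, so we need only consider $\tau\le1/3$. We apply \eqref{twosol} to $u'=u(\cdot+\tau)$. The function $\omega+\omega(\cdot+\tau)$ satisfies the hypothesis of Lemma~\ref{lem:gronwall}.

Let $\psi=\psi(t)$ be as in Lemma~\ref{lem:semi}. Split $u^0=u^\flat+u^\sharp$, where $u^\sharp_i=u_i^0\one_{\{u_i^0>\tau^{-1/2}\}}$. With $v$ and $f$ as in the proof of Lemma~\ref{lem:kato} for $t_0=0$,
\[
u(\tau)-u^0=(e^{-\tau A}-1)u^\sharp+(e^{-\tau A}-1)u^\flat+v(\tau).
\]
Here $\|u^\sharp\|_1\lesssim\mu(\tau)$ and $\|u^\flat\|_q\lesssim\tau^{-1/(2p)}$. From $(e^{-\tau A}-1)\psi=-\int_0^\tau e^{-sA}A\psi\,ds$ and \eqref{semi} we get
\begin{align*}
\|(e^{-\tau A}-1)\psi\|_\infty&\lesssim\min\big(t^{-1/p},\tau^{1/q}t^{-1}\big)e^{-\lambda t}\le\tau^{1/2}k(t),\\
\|(e^{-\tau A}-1)\psi\|_p&\lesssim\min(1,\tau/t)\,e^{-\lambda t}\le\tau^\alpha k(t).
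\end{align*}
The operators $e^{-sA}$ are uniformly bounded on $L^p$ and on $Z$, so the Gagliardo--Nirenberg inequality gives $\|\nabla e^{-sA}\psi\|_\infty\lesssim k(t)$ for all $s\ge0$. By \eqref{fstar},
\[
\Big|\int_\Omega v(\tau)\cdot\psi\Big|\lesssim k(t)\int_0^\tau f\lesssim\tau^{1/2}L(\tau)^{-3/2}k(t).
\]
Lemma~\ref{lem:gronwall} now yields
\[
\|y_\tau\|_X\lesssim\tau^{1/2}\big(\mu(\tau)+\tau^{1/(2p)}+L(\tau)^{-3/2}\big).
\]
The bracket is integrable against $d\tau/\tau$ near zero.
\end{proof}

\section{Convergence rate w.r.t.\ the discretization parameters}\label{sec:error}

\subsection{Proof of Theorem~\ref{thm:main2}}

Set
\[
w=U-u,\qquad y=\|w\|_q,\qquad\nu(T)=\|y\one_{(0,T)}\|_X,\qquad\eps=C_\star h+\sqrt\dt .
\]
The constant $C_\star\ge1$ is chosen in Step 4, and the implicit constants before that point do not depend on it. By \eqref{apriori} and \eqref{uest},
\begin{equation}\label{ybound}
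y\lesssim\I^{1/p}(\log\I)^{-1/q}+\I_u^{1/p}(\log\I_u)^{-1/q}.
\end{equation}
So $y$ is bounded in $L^p$ of every window. It follows that $\nu$ is bounded and continuous, with $\nu(0)=0$. In particular we may assume that $\eps$ is small. Our aim is to prove $\nu\lesssim\eps$.

\smallskip
\noindent\emph{Step 1: representation of the error.} Fix $t>0$ and $\zeta$ with $\|\zeta\|_p\le1$. Let
\[
\psi(s)=e^{-(t-s+\eps^2)\Lc}\zeta,\qquad0\le s\le t,
\]
so that $\partial_s\psi=\Lc\psi$. Subtract \eqref{contweak} from \eqref{discweak}, and apply \eqref{linearize} with $v=u$ and $v'=U$. The linear terms cancel, and we find $\int_\Omega w(t)\cdot\zeta=T_1+\dots+T_5$, where
\begin{align*}
T_1&=\int_\Omega w(t)\cdot(\zeta-e^{-\eps^2\Lc}\zeta),\\
T_2&=\int_\Omega u^0\cdot\Pi\psi(0)-\beta(t)(\psi(t))+\int_0^t\beta(s)(\partial_s\psi)\,ds,\\
T_3&=\int_0^t\F(s)\big(\psi_\T(s)-\psi_\T(\lfloor s\rfloor)\big)ds-\int_t^{\lceil t\rceil}\F(s)\big(\psi_\T(\lfloor t\rfloor)\big)ds,\\
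T_4&=-\int_0^t\Rc(s)(\psi(s))\,ds,\qquad\qquad T_5=-\int_0^t\!\!\int_\Omega Q\cdot\nabla\psi .
\end{align*}
Let $F_l(t)$ be the supremum of $|T_l|$ over $\zeta$, so that $y\le F_1+\dots+F_5$. Let $K(\tau)=(\tau+\eps^2)^{-3/2}$ for $\tau>0$. Then $\|K\|_{L^1}=2/\eps$, and \eqref{semi} gives
\[
\|\nabla\psi(s)\|_p\lesssim\eps^{-1},\qquad\|\nabla\psi(s)\|_\infty\lesssim k(t-s+\eps^2),\qquad\|\nabla\partial_s\psi(s)\|_p\lesssim K(t-s).
\]

\smallskip
\noindent\emph{Step 2: the consistency terms.} For $f\in W^{1,q}(\Omega)^N$,
\[
\Big|\int_\Omega f\cdot(\zeta-e^{-\eps^2\Lc}\zeta)\Big|=\Big|\int_0^{\eps^2}\!\!\int_\Omega f\cdot\Lc e^{-s\Lc}\zeta\Big|\lesssim\|f\|_{1,q}\int_0^{\eps^2}s^{-1/2}ds\lesssim\eps\|f\|_{1,q}.
\]
We apply this to $f=\tilde U-u$ and use \eqref{Utilde} and \eqref{uest}. We get $F_1\lesssim\eps(\I^\alpha+\I_u^\alpha)$, and hence $\|F_1\|_X\lesssim\eps$.

For $T_2$, write $U=u+w$ in \eqref{lump}. By \eqref{morrey},
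\[
\Big|\beta(\psi)-\int_\Omega u\cdot\Pi\psi\Big|\lesssim h\,(y+h\I^\alpha)\|\nabla\psi\|_p .
\]
The terms of $T_2$ that involve only $u$ and $u^0$ add up to
\[
\int_\Omega(u^0-u(t))\cdot\Pi\psi(0)+\int_0^t\!\!\int_\Omega(u(s)-u(t))\cdot\Pi\partial_s\psi .
\]
Therefore
\[
F_2(t)\lesssim hk(t)+h\int_0^t\tau^{-3/2}y_\tau(t-\tau)\,d\tau+\frac h\eps(y+h\I^\alpha)(t)+h\,K*(y+h\I^\alpha)(t).
\]
Proposition~\ref{prop:time} and \eqref{Xrules} give $\|F_2\one_{(0,T)}\|_X\lesssim h+(h/\eps)\,\nu(T)$.

For $T_3$, we use \eqref{fluxbound}, \eqref{morrey} and $\|\nabla(\psi(s)-\psi(\lfloor s\rfloor))\|_p\lesssim\dt\,K(t-s)$. This gives
\[
F_3\lesssim\dt\,K*\I^\alpha+h\,k*\I+\dt\big(\eps^{-1}\I^\alpha+h\eps^{-2\alpha}\I\big).
\]
By \eqref{Ibounds}, $\dt\,\I\lesssim(\dt\,\I)^\alpha\le\eps^{2\alpha}\I^\alpha$. Hence $\|F_3\|_X\lesssim\eps$.

For $T_4$ we use maximal regularity. Let $S$ be a subset of a window $(T_0,T_0+1)$. Let $\zeta(t)$ be measurable and zero outside $S$, with $\|\zeta(t)\|_p\le1$. Taking $\zeta=\zeta(t)$ in $T_4$, we have
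\[
\int_ST_4\,dt=-\int_0^{T_0+1}\Rc(s)(\Psi(s))\,ds,\qquad\Psi(s)=\int_s^\infty e^{-(t-s)\Lc}e^{-\eps^2\Lc}\zeta(t)\,dt .
\]
Maximal regularity bounds $\Psi$ in $L^{r'}(T_0-1,T_0+1;Z)$ by $C|S|^{1/r'}=C|S|^{1-\alpha}$. By \eqref{semi},
\[
\|\nabla\Psi(s)\|_\infty\lesssim|S|^{1-\alpha}e^{-\lambda(T_0-s)_+}\ \text{ for all }s,\qquad\|\nabla\Psi(s)\|_{1,p}\lesssim|S|\,e^{-\lambda(T_0-s)}\ \text{ for }s<T_0-1 .
\]
On each window, $\I^\alpha$ is bounded in $L^r$ and $\I$ is bounded in $L^1$. So \eqref{res} gives $|\int_ST_4\,dt|\lesssim h|S|^{1-\alpha}$. Taking the supremum over $\zeta(\cdot)$ and $S$, we obtain $\|F_4\|_X\lesssim h$.

\smallskip
\noindent\emph{Step 3: the nonlinear term.} Since $\|w\|_1\lesssim1$, interpolation gives $\|w\|_r\lesssim y^\vartheta$. By \eqref{Q},
\begin{equation}\label{Qy}
\|Q\|_1\lesssim\omega y+y^{p/2},\qquad\text{so that}\qquad F_5\lesssim k*(\omega y)+k*y^{p/2}.
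\end{equation}
Suppose that $0<\nu=\nu(T)\le1/3$. By \eqref{ybound} and \eqref{rearr}, the rearrangement of $y\one_{(0,T)}$ on any window is $\lesssim\min\big(\nu t^{-\alpha},\,t^{-1/p}L(t)^{-1/q}\big)$. Its power $p/2=1+\vartheta$ is therefore
\[
\lesssim\min\big(\nu^{1+\vartheta}t^{-1-\vartheta/2},\ t^{-1/2}L(t)^{-1/2-\vartheta}\big).
\]
Integrate the second bound for $t<\nu^2|\log\nu|$, and the first one for larger $t$. This gives
\begin{equation}\label{quad}
\|y^{p/2}\one_{(0,T)}\|_Y\lesssim\nu\,|\log\nu|^{-\vartheta/2}.
\end{equation}

\smallskip
\noindent\emph{Step 4: conclusion.} We apply Lemma~\ref{lem:gronwall} with $F=F_1+\dots+F_4+Ck*y^{p/2}$. There is $C_1\ge1$, independent of $T$, $C_\star$ and the discretization, such that
\[
\nu(T)\le C_1\Big(\eps+\frac h\eps\,\nu(T)+\nu(T)\,|\log\nu(T)|^{-\vartheta/2}\Big)\qquad\text{whenever }0<\nu(T)\le\tfrac13 .
\]
Choose $C_\star=4C_1$, and choose $\nu_0\le1/3$ with $C_1|\log\nu_0|^{-\vartheta/2}\le1/4$. Then $\nu(T)\le\nu_0$ implies $\nu(T)\le2C_1\eps$. If $2C_1\eps<\nu_0$, the continuity of $\nu$ shows that $\nu(T)\le2C_1\eps$ for all $T$. Thus
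\[
\|y\|_Y\le\|y\|_X\lesssim h+\sqrt\dt .
\]
By \eqref{poterr} and \eqref{elliptic}, $\|\phi_{h,\dt}-\phi[u]\|_q\lesssim h\I^{1-\alpha}+y$. This proves \eqref{main}.

Finally, let $\zeta\in Z$ with $\|\zeta\|_Z\le1$, and let $0<t<t'<t+1$. Use the constant test function $\zeta$ in \eqref{discweak} and \eqref{contweak}, at the times $t$ and $t'$. The lumping errors are $O(h)$ by \eqref{lump}. By \eqref{fluxbound} and \eqref{Ibounds}, the incomplete time steps contribute $O(\dt\,\bI^{1/2}+h\,\dt\,\I)=O(\eps)$. Hence
\[
\Big|\int_\Omega(w(t')-w(t))\cdot\zeta\Big|\lesssim\eps+\int_t^{t'}\big(y+\|Q\|_1+|\Rc(\zeta)|\big)\lesssim\eps,
\]
where we used \eqref{Qy}, \eqref{kato}, \eqref{quad} and \eqref{res}. Averaging over $t'$ gives \eqref{mainweak}. \qed

\subsection{Proof of Proposition~\ref{prop:opt}}

(i) Let $\psi(x)=\cos\pi x_1$. On each triangle, with barycenter $\bar x$, put
\[
f(x)=\frac{(x_1-\bar x_1)\,\partial_1\psi(\bar x)}{2\pi h}.
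\]
Then $|f|\le1/2$ and $\int\chi_jf=0$ for all $j$, so the data $1\pm f$ have the same discretization. A Taylor expansion on each triangle gives $\int f\psi\ge ch-O(h^2)$. The corresponding solutions satisfy $\int(u_+-u_-)(t)\,\psi=2e^{-\pi^2t}\int f\psi$, which proves the claim.

(ii) Let $u^0=|x-x_0|^{-a}$, where $x_0$ is the center of the square and $0<a<2$. By reflection, $u$ solves the heat equation in the plane with a periodic datum. As $\tau\to0$, the functions $\tau^{a/2}u(x_0+\sqrt\tau x,\tau t)$ converge locally uniformly in $\R^2\times(0,\infty)$ to the solution with datum $|x|^{-a}$. This solution is self-similar and not stationary. If $v$ is independent of time on $(0,\dt)$ and $\dt$ is small, it follows that
\[
\int_0^\dt\|u-v\|_q\,dt\ge\int_0^{\dt/2}\|u(t+\dt/2)-u(t)\|_q\,dt\ge c\,\dt^{1+1/q-a/2}.
\]
The exponent tends to $1/2$ as $q$ and $a$ tend to $2$. \qed

\appendix
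\section{Three functional inequalities}

The first lemma lets us use continuous inequalities at the discrete level. For other approaches to discrete Sobolev and Trudinger inequalities, see \cite{HTZ26}.

\begin{lem}[Lifting]\label{lem:lift}
There are a linear map $E:\R^\N\to W^{1,\infty}(\Omega)$ and disjoint discs $B_j$ with the following properties. The disc $B_j$ lies in an element that has $j$ as a node, and its radius is comparable to the diameter of that element. One has $Ev=v_j$ on $B_j$. On each element $D$, $Ev$ is a convex combination of the nodal values in the patch of $D$. Finally, for $1\le s\le\infty$,
\begin{equation}\label{lift}
\|\nabla Ev\|_s\lesssim|v|_{1,s},\qquad\|Ev-v_h\|_s\lesssim h|v|_{1,s},\qquad\|Ev-v_h\|_\infty\lesssim|v|_{1,2}.
\end{equation}
In the second estimate, $v_h$ may be replaced by the function equal to $\max_{\N_D}v$ on $D$.
\end{lem}

\begin{proof}
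To each vertex of the triangulation in (D1), assign a node of an element that contains this vertex. Let $E_0v$ be the continuous piecewise affine function with the corresponding vertex values. Each element has at most $\theta^\star$ nodes, so the discs can be chosen with their doubles disjoint and contained in the elements. Let $\rho_j$ be a standard cutoff function, equal to $1$ on $B_j$ and supported in its double. Put
\[
Ev=E_0v+\sum_j\rho_j\,(v_j-E_0v).
\]
Any two elements of a patch are joined within it by a bounded chain in which consecutive elements share a node. So, on $D$ and for $j\in\N_D$, the quantity $|Ev-v_j|+d_D|\nabla Ev|$ is bounded by a constant times the sum of $\delta^{D'}v$ over the patch of $D$. The estimates follow.
\end{proof}

\begin{lem}[Meyers estimates]\label{lem:meyers}
There is $p_0>2$, depending only on $\Omega$, the tensors and $\theta^\star$, such that the following holds for $2<p<p_0$.
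\begin{enumerate}
\item[(i)] $A_i$ is an isomorphism from $W^{1,s}(\Omega)/\R$ onto $(W^{1,s'}(\Omega)/\R)'$ for $s\in\{p,q\}$.
\item[(ii)] If $a_0(\phi,\psi)=\sca\rho\psi$ for all $\psi\in\R^\N$, then $|\phi|_{1,p}\lesssim|\rho|_r$.
\end{enumerate}
\end{lem}

\begin{proof}
We use \v Sne\u\i berg's theorem \cite{Sne74}; see \cite[Appendix]{ABES19} for the quantitative form. It states that an operator that is bounded between two complex interpolation scales, and invertible at one interior point, is invertible at nearby points. The neighborhood and the bounds on the inverse are controlled by the operator norms and by the norm of the inverse at that point. We apply it to the scales $W^{1,s}(\Omega)/\R$ and $(W^{1,s'}(\Omega)/\R)'$ at $s=2$. This gives (i).

For (ii), let $(Pf)_j$ be the mean of $f$ on $B_j$. Then $PE$ is the identity and $|Pf|_s\lesssim\|f\|_s$. The Poincar\'e inequality on patches gives $|Pf|_{1,s}\lesssim\|\nabla f\|_s$. Define
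\[
\langle\mathcal Af,f'\rangle=a_0(Pf,Pf')+\int_\Omega\nabla(f-EPf)\cdot\nabla(f'-EPf').
\]
This operator is bounded between the two scales and coercive for $s=2$, uniformly in the discretization. It is therefore uniformly invertible for $s=p$ near $2$. For $f'$ of zero mean,
\[
|\langle\mathcal AE\phi,f'\rangle|=|\sca\rho{Pf'}|\lesssim|\rho|_r\|f'\|_{r'}\lesssim|\rho|_r\|\nabla f'\|_q .
\]
Hence $|\phi|_{1,p}=|PE\phi|_{1,p}\lesssim\|\nabla E\phi\|_p\lesssim|\rho|_r$.
\end{proof}

The last lemma is a version of the logarithmic improvement of the Gagliardo--Nirenberg inequality used in \cite{BHN94}.

\begin{lem}\label{lem:GN}
Let $\xi\in H^1(\Omega)$ be nonnegative and let $x\ge3$. Suppose that $\int_\Omega\xi^2\log(3+\xi^2)\lesssim1$ and $\|\nabla\xi\|_2^2\lesssim x$. Then, for $1<s<\infty$,
\[
\|\xi^2\|_s\lesssim x^{1/s'}(\log x)^{-1/s},\qquad\|\xi^2\|_{1,q}\lesssim x^\alpha .
\]
\end{lem}

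\begin{proof}
Let $f=(\xi-x^{1/4})_+$, so that $\|f\|_2^2\lesssim1/\log x$. On the set where $\xi\le2x^{1/4}$, the $L^s$ norm of $\xi^2$ is $\lesssim x^{1/(2s')}$. Elsewhere $\xi\le2f$, and
\[
\|f\|_{2s}^2\lesssim\|f\|_{1,2}^{2/s'}\|f\|_2^{2/s}\lesssim x^{1/s'}(\log x)^{-1/s}.
\]
Finally, $\|\nabla\xi^2\|_q\le2\|\xi^2\|_{\bar p}^{1/2}\|\nabla\xi\|_2\lesssim x^{1/p+1/2}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABES19} P. Auscher, S. Bortz, M. Egert, and O. Saari. Nonlocal self-improving properties: a functional analytic approach. \emph{Tunis. J. Math.}, 1:151--183, 2019.

\bibitem{BC17} M. Bessemoulin-Chatard and C. Chainais-Hillairet. Exponential decay of a finite volume scheme to the thermal equilibrium for drift-diffusion systems. \emph{J. Numer. Math.}, 25:147--168, 2017.

\bibitem{BD00} P. Biler and J. Dolbeault. Long time behavior of solutions to Nernst--Planck and Debye--H\"uckel drift-diffusion systems. \emph{Ann. Henri Poincar\'e}, 1:461--472, 2000.

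\bibitem{BHN94} P. Biler, W. Hebisch, and T. Nadzieja. The Debye system: existence and large time behavior of solutions. \emph{Nonlinear Anal.}, 23:1189--1209, 1994.

\bibitem{CCHK20} C. Canc\`es, C. Chainais-Hillairet, M. Herda, and S. Krell. Large time behavior of nonlinear finite volume schemes for convection-diffusion equations. \emph{SIAM J. Numer. Anal.}, 58:2544--2571, 2020.

\bibitem{CCK18} C. Canc\`es, C. Chainais-Hillairet, and S. Krell. Numerical analysis of a nonlinear free-energy diminishing discrete duality finite volume scheme for convection diffusion equations. \emph{Comput. Methods Appl. Math.}, 18:407--432, 2018. arXiv:1705.10558.

\bibitem{CG17} C. Canc\`es and C. Guichard. Numerical analysis of a robust free energy diminishing finite volume scheme for parabolic equations with gradient structure. \emph{Found. Comput. Math.}, 17:1525--1584, 2017.

\bibitem{CNV21} C. Canc\`es, F. Nabet, and M. Vohral\'\i k. Convergence and a posteriori error analysis for energy-stable finite element approximations of degenerate parabolic equations. \emph{Math. Comp.}, 90:517--563, 2021.

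\bibitem{CHLM22} C. Chainais-Hillairet, M. Herda, S. Lemaire, and J. Moatti. Long-time behaviour of hybrid finite volume schemes for advection-diffusion equations: linear and nonlinear approaches. \emph{Numer. Math.}, 151:963--1016, 2022.

\bibitem{Dav89} E. B. Davies. \emph{Heat kernels and spectral theory}. Cambridge University Press, 1989.

\bibitem{DEGGH18} J. Droniou, R. Eymard, T. Gallou\"et, C. Guichard, and R. Herbin. \emph{The gradient discretisation method}. Springer, 2018.

\bibitem{GG86} H. Gajewski and K. Gr\"oger. On the basic equations for carrier transport in semiconductors. \emph{J. Math. Anal. Appl.}, 113:12--35, 1986.

\bibitem{Gri85} P. Grisvard. \emph{Elliptic problems in nonsmooth domains}. Pitman, 1985.

\bibitem{HTZ26} M. Herda, A. Trescases, and A. Zurek. Discrete Sobolev and Trudinger inequalities on polyhedral meshes. arXiv:2609.28152, 2026.

\bibitem{JSX26} A. J\"ungel, Z. Sun, and S. Xhahysa. A convergent Scharfetter--Gummel scheme for a three-species drift-diffusion model for memristors. arXiv:2607.24086, 2026.

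\bibitem{Kat84} T. Kato. Strong $L^p$-solutions of the Navier--Stokes equation in $\R^m$, with applications to weak solutions. \emph{Math. Z.}, 187:471--480, 1984.

\bibitem{KW04} P. C. Kunstmann and L. Weis. Maximal $L_p$-regularity for parabolic equations, Fourier multiplier theorems and $H^\infty$-functional calculus. In \emph{Functional analytic methods for evolution equations}, Lecture Notes in Math. 1855, pages 65--311. Springer, 2004.

\bibitem{Lam87} D. Lamberton. \'Equations d'\'evolution lin\'eaires associ\'ees \`a des semi-groupes de contractions dans les espaces $L^p$. \emph{J. Funct. Anal.}, 72:252--262, 1987.

\bibitem{LMU22} B. Li, S. Ma, and Y. Ueda. Analysis of fully discrete finite element methods for 2D Navier--Stokes equations with critical initial data. arXiv:2101.02444, 2021.

\bibitem{LRZZ25} B. Li, Q. Rao, H. Zhang, and Z. Zhou. Numerical analysis of 2D Navier--Stokes equations with nonsmooth initial value in the critical space. arXiv:2510.00393, 2025.

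\bibitem{LWWYZ21} C. Liu, C. Wang, S. M. Wise, X. Yue, and S. Zhou. A positivity-preserving, energy stable and convergent numerical scheme for the Poisson--Nernst--Planck system. \emph{Math. Comp.}, 90:2071--2106, 2021.

\bibitem{LWWYZ23} C. Liu, C. Wang, S. M. Wise, X. Yue, and S. Zhou. A second order accurate numerical method for the Poisson--Nernst--Planck system in the energetic variational formulation. arXiv:2208.06123, 2022.

\bibitem{Moa23} J. Moatti. A structure preserving hybrid finite volume scheme for semiconductor models with magnetic field on general meshes. \emph{ESAIM Math. Model. Numer. Anal.}, 57:2557--2593, 2023.

\bibitem{ONe63} R. O'Neil. Convolution operators and $L(p,q)$ spaces. \emph{Duke Math. J.}, 30:129--142, 1963.

\bibitem{SG69} D. L. Scharfetter and H. K. Gummel. Large-signal analysis of a silicon Read diode oscillator. \emph{IEEE Trans. Electron Devices}, 16:64--77, 1969.

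\bibitem{Sne74} I. Ya. \v Sne\u\i berg. Spectral properties of linear operators in interpolation families of Banach spaces. \emph{Mat. Issled.}, 9:214--229, 1974.

\bibitem{Tho06} V. Thom\'ee. \emph{Galerkin finite element methods for parabolic problems}. Springer, second edition, 2006.

\end{thebibliography}

\end{document}
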